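\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item{\it Proof of Claim.}}{\hfill$\lozenge$\end{list}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\ep}{Erd\H{o}s-P\'osa }
\newcommand{\pw}{\operatorname{pw}}

\begin{document}
\title{A fractional coarse Erd\H{o}s-P\'osa theorem for all minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a coarse \ep theorem for fractional packings of an arbitrary graph~$H$, planar or not.
For every graph~$G$ and all integers $k\ge2$ and $d\ge1$, either $G$ has a family of $H$-minor models such that each ball of radius~$d$ meets at most a $1/k$ fraction of them, or $O(k\log^3k)$ balls of radius $O(dk\log^2k)$ meet all $H$-minor models of~$G$.
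One of the two outcomes can be found in polynomial time.
The same holds for subdivisions of~$H$, and the duality extends to every family of linkages of bounded order that is closed under rerouting.
For subdivisions, both bounds are in general optimal up to polylogarithmic factors.
As an application, we approximate the number of balls whose deletion puts a graph into a given minor-closed class.
\end{abstract}

\section{Introduction}

By the theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph without $k$ disjoint cycles can be made acyclic by deleting $O(k\log k)$ vertices.
Robertson and Seymour~\cite{GM5} showed that a duality of this kind holds for $H$-minor models exactly when $H$ is planar.
For other graphs~$H$, the notion of a packing has to be relaxed.
Confirming a conjecture of Thomas, Liu~\cite{Liu} proved that it suffices to let each vertex be used twice, both for minors and for subdivisions; see also~\cite{PPTW}.

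In the \emph{coarse} versions of these statements, promoted by Georgakopoulos and Papasoglu~\cite{GP}, the packed subgraphs must be far apart and the hitting set consists of a few balls.
Such theorems are known for cycles~\cite{AGHK,DJMM}, long cycles~\cite{long}, fat cycles~\cite{ABBD}, $A$-paths~\cite{Gallai}, and tree minors~\cite{trees}.
For induced packings, where the subgraphs only have to be disjoint and non-adjacent, Czy\.zewska et al.~\cite{CMPRR} treated long holes and thetas, and Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} treated all planar minors.
Ahn, Jaffke, Kwon, de Lima, and Park~\cite{even} gave an algorithmic theorem for induced packings of even cycles, and asked for extensions to larger distances and to planar minors.
All the patterns in these results are planar.
As far as we know, no coarse duality in general graphs has been obtained for a non-planar minor, even for $K_5$.

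We prove one for every graph~$H$ and every distance.
A \emph{fractional $d$-packing of value~$k$} in a graph~$G$ is a non-empty finite multiset~$\mathcal P$ of subgraphs such that every ball of radius~$d$ in~$G$ meets at most $\abs{\mathcal P}/k$ members of~$\mathcal P$.
For example, $k$ subgraphs at pairwise distance greater than $2d$ form such a packing.
Any such packing certifies that at least $k$ balls of radius~$d$ are needed to meet its members.

\begin{theorem}\label{thm:main}
Fix a graph~$H$.
For every graph~$G$ and all integers $k\ge2$ and $d\ge1$, either $G$ has a fractional $d$-packing of $H$-minor models of value~$k$, or there are $O(k\log^3k)$ balls of radius $O(dk\log^2k)$ whose union meets every $H$-minor model.
The same holds for subdivisions of~$H$.
Moreover, one of the two outcomes can be found in time polynomial in $\abs{V(G)}$ and~$k$.
\end{theorem}

The hidden constants depend only on~$H$.
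We deduce Theorem~\ref{thm:main} from a statement about disjoint paths.
A \emph{linkage} is a subgraph whose components are paths, and its \emph{order} is the number of these paths.
Two linkages are \emph{equivalent} if their paths have the same pairs of ends.

\begin{theorem}\label{thm:linkages}
Fix a positive integer~$p$.
Let $\mathcal L$ be a family of linkages of order at most~$p$ in a graph~$G$ that is closed under equivalence, and let $k\ge2$ and $d\ge1$ be integers.
Then either there is a fractional $d$-packing of members of~$\mathcal L$ of value~$k$, or there are $O(k\log^3k)$ balls of radius $O(dk\log^2k)$ whose union meets every member of~$\mathcal L$.
\end{theorem}

Theorem~\ref{thm:linkages} also covers subdivisions whose branch vertices are subject to arbitrary constraints.
It has no analogue for pairwise far-apart linkages, even when $p=1$ and the radius may depend on~$k$, since Nguyen, Scott, and Seymour~\cite{NSS} disproved the weak coarse Menger conjecture.

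The number of balls cannot be reduced below $\Omega(k\log k)$, as shown by the cycles in long subdivisions of cubic graphs of logarithmic girth.
Less expectedly, the radius must grow linearly with~$k$, however many balls are allowed.

\begin{theorem}\label{thm:lower}
There is a graph~$H$ with the following property.
For all positive integers $\ell$ and~$N$, there are an integer~$d$ and a graph~$G$ such that $G$ has no fractional $d$-packing of subdivisions of~$H$ of value $4\ell+5$, and no $N$ balls of radius $\ell d/2$ meet all subdivisions of~$H$ in~$G$.
\end{theorem}

The closest earlier result is Liu's theorem~\cite{Liu}, which concerns vertices rather than balls.
It does not give Theorem~\ref{thm:main}, because all members of a half-integral packing may pass through one ball.
For single paths, Chudnovsky, Codsi, E~S, and Lokshtanov~\cite{CCEL} rounded fractional separators to separators covered by balls, with bounds polylogarithmic in $\abs{V(G)}$, and Liu~\cite{LiuMenger} proved a weak coarse Menger theorem for graphs excluding a minor.
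Our bounds hold in all graphs and do not depend on $\abs{V(G)}$.

As an application, for every proper minor-closed class, we obtain a polynomial-time algorithm that either puts a graph into the class by deleting few balls, or certifies that $k-1$ balls of radius~$d$ do not suffice; see Corollary~\ref{cor:class}.

Three questions remain open here.
Our packings are fractional, and we do not know whether one can always find $k$ models such that each ball of radius~$d$ meets at most two of them.
We also do not know whether the radius can be made independent of~$k$ for minors, to which Theorem~\ref{thm:lower} does not apply.
Finally, our rerouting does not preserve the parities of paths, so it does not cover odd minors or the other parity conditions suggested by~\cite{even}.

\paragraph*{Sketch of the proof.}
By duality, we may put weights of total~$1$ on the balls of radius~$d$, and look for a single linkage that meets balls of total weight at most $1/k$.
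We show that, after deleting a few large balls, \emph{every} remaining linkage can be rerouted to such a light linkage.
This is Theorem~\ref{thm:main2}.

Call a vertex \emph{essential} for a linkage if every equivalent linkage contains it.
Our main tool, Proposition~\ref{prop:essential}, says that every set of essential vertices has a balanced separator of bounded size.
Otherwise, a theorem of Hodor, La, Micek, and Rambaud~\cite{HLMR} gives a large binary tree with essential leaves.
We contract parts of this tree to obtain a vital linkage in a graph of large path-width, which the unique linkage theorem~\cite{GM21} rules out.
The device of choosing a linkage with few edges outside a fixed subgraph is familiar from irrelevant vertex arguments; see~\cite{GST}.

The proposition has two consequences.
First, a shortest linkage can be cut into a bounded number of pieces, each carrying a small fraction of its weight.
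This is not automatic, as one ball may meet many pieces.
Second, if the pieces are pairwise joined by many disjoint paths, then the linkage can be rerouted along these paths so that only a few pieces are still needed.
This halves the weight of the part of the original linkage that is in use, and we repeat it $O(\log k)$ times.

The joining paths must themselves be light.
Since the weight of a path is not a sum over its vertices, the ball growing method~\cite{LR,GVY} does not apply directly.
We run it in a quotient graph that is built on demand by carving out neighborhoods of shortest paths, in the spirit of~\cite{AGGNT}.
In the quotient, the weight is additive up to a factor of~$2$ and a small error.

\paragraph*{Organization.}
Section~\ref{sec:prelim} contains notation and two known theorems.
Section~\ref{sec:essential} deals with essential vertices, and Section~\ref{sec:rerouting} derives the two rerouting lemmas.
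In Section~\ref{sec:light}, we find light paths.
In Section~\ref{sec:reduction}, we prove Theorems~\ref{thm:main} and~\ref{thm:linkages} and give the application.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, and parallel edges created by contractions are kept.
Logarithms are binary unless written as $\ln$, and $[n]=\{1,\ldots,n\}$.
Disjoint means vertex-disjoint, and a path may consist of one vertex.
An \emph{$(X,Y)$-path} has one end in~$X$ and the other in~$Y$.
An \emph{$H$-minor model} is a subgraph that has $H$ as a minor.

For $Z\subseteq V(G)$, let $N^r_G[Z]$ be the set of vertices at distance at most~$r$ from~$Z$.
A \emph{ball of radius~$r$} is a set $N^r_G[\{v\}]$.
A \emph{separation} of~$G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$.
Its \emph{order} is $\abs{A\cap B}$.
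We write $\pw(G)$ for the path-width of~$G$.
The complete binary tree of height~$h$ has $2^h$ leaves and path-width $\lceil h/2\rceil$.

The ends of the paths of a linkage are its \emph{terminals}.
A linkage~$L$ in~$G$ is \emph{vital} if $V(L)=V(G)$ and no other linkage in~$G$ is equivalent to~$L$.

\begin{theorem}[Robertson and Seymour~\cite{GM21}]\label{thm:vital}
For every~$p$ there is an integer~$b$ such that every graph with a vital linkage of order at most~$p$ has tree-width at most~$b$.
\end{theorem}

For $S\subseteq V(G)$, a graph~$F$ is an \emph{$S$-rooted minor} of~$G$ if it is a minor with branch sets that all meet~$S$.
A \emph{path-decomposition of $(G,S)$} is a path-decomposition of an induced subgraph~$G'$ containing~$S$ such that the neighbors of each component of $G-V(G')$ lie in a single bag.

\begin{theorem}[Hodor, La, Micek, and Rambaud~\cite{HLMR}]\label{thm:rooted}
If a non-empty forest~$F$ is not an $S$-rooted minor of~$G$, then $(G,S)$ has a path-decomposition of width at most $2\abs{V(F)}-2$.
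\end{theorem}

Let $\delta$ be a positive integer.
A \emph{$\delta$-weighted graph} is a graph~$G$ with a finite multiset of non-empty vertex sets, called \emph{regions}, each inducing a connected subgraph of diameter at most~$\delta$.
The regions have non-negative weights with sum at most~$1$.
The \emph{weight} $w(Z)$ of a vertex set or subgraph~$Z$ is the total weight of the regions that meet~$Z$.
Thus $w$ is monotone and subadditive.
A set~$Z$ \emph{cuts} a region if it meets the region but does not contain it.
We regard an induced subgraph of~$G$ as a $\delta$-weighted graph by keeping exactly the regions contained in it.

\section{Essential vertices}\label{sec:essential}

Recall that a vertex is \emph{essential} for a linkage~$L$ in~$G$ if it belongs to every linkage in~$G$ equivalent to~$L$.
There can be arbitrarily many essential vertices, but the next proposition shows that they are poorly connected to each other.

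\begin{proposition}\label{prop:essential}
For every~$p$ there is a positive integer~$s$ with the following property.
Let $L$ be a linkage of order at most~$p$ in a graph~$G$, and let $S$ be a set of essential vertices for~$L$.
Then there is a set~$Y$ of at most~$s$ vertices such that each component of $G-Y$ contains at most $\abs S/2$ vertices of~$S$.
\end{proposition}

\subsection{Path-width of vital linkages}

We need Theorem~\ref{thm:vital} with path-width in place of tree-width.
This strengthening goes back to~\cite{GM21}, and we include a derivation for completeness.
It uses a standard lemma.

\begin{lemma}\label{lem:tight}
Let $X,Y\subseteq V(G)$ with $\abs X=\abs Y=r$.
Suppose that $G$ has $r$ disjoint $(X,Y)$-paths, and that every such family covers $V(G)$.
Then $G$ has a path-decomposition with bags of size at most $2r$, whose first bag contains~$X$ and whose last bag contains~$Y$.
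\end{lemma}
\begin{proof}
If $V(G)=X\cup Y$, then one bag suffices.
Otherwise, let $v\notin X\cup Y$.
Menger's theorem in $G-v$ gives a separation $(A,B)$ of~$G$ of order~$r$ with $X\subseteq A$, $Y\subseteq B$, and $v\in Z=A\cap B$.
Both $(G[A],X,Z)$ and $(G[B],Z,Y)$ satisfy the hypothesis.
Both graphs are smaller than~$G$, since $Z\ne Y$ and $Z\ne X$.
We apply induction and concatenate the two decompositions.
\end{proof}

\begin{lemma}\label{lem:pathwidth}
For every~$p$ there is an integer~$b'$ such that every graph with a vital linkage of order at most~$p$ has path-width at most~$b'$.
\end{lemma}
\begin{proof}
Let $L$ be a vital linkage of order at most~$p$ in~$G$, and let $b$ be as in Theorem~\ref{thm:vital}.
A \emph{thick chain} is a sequence of separations $(A_1,B_1),\ldots,(A_m,B_m)$ such that, for every $i<m$, we have $A_i\supseteq A_{i+1}$ and $B_i\subseteq B_{i+1}$, and the graph $M_i=G[A_i\cap B_{i+1}]$ has path-width at least $2b+2$.
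We write $X_i=A_i\cap B_i$.

\begin{claim}\label{claim:chain}
For $0\le r\le b+1$, the length of a thick chain of separations of order at most~$r$ is bounded in terms of $p$ and~$r$.
\end{claim}
\begin{clproof}
We use induction on~$r$.
Call an index~$i$ \emph{linked} if $M_i$ has $r$ disjoint $(X_i,X_{i+1})$-paths.
If $i$ is not linked, then $r\ge1$, and Menger's theorem gives a separation of~$G$ of order less than~$r$ between $(A_i,B_i)$ and $(A_{i+1},B_{i+1})$.
Taking these separations for every second unlinked index gives a thick chain.
So the number of unlinked indices is bounded, and it suffices to bound the length of a chain in which all indices are linked.

In such a chain, $\abs{X_i}=r$ for all~$i$.
By Lemma~\ref{lem:tight}, the $r$ paths in each $M_i$ can be chosen to miss a vertex $u_i$ of~$M_i$, and then $u_i\notin X_i\cup X_{i+1}$.
Concatenating them gives disjoint paths $P_1,\ldots,P_r$, each meeting every $X_i$ exactly once.
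Number the vertices of each $X_i$ by these paths.

Let $L_i$ be the graph on~$A_i$ formed by the edges of~$L$ with an end in $A_i\setminus B_i$.
Each non-trivial component of~$L_i$ is a path whose ends are terminals or vertices of~$X_i$.
The \emph{type} of~$i$ records the following, with the vertices of~$X_i$ named by their numbers:
\begin{itemize}
\item for each terminal, whether it lies in $A_i\setminus B_i$, in $B_i\setminus A_i$, or in~$X_i$, and in the last case its number;
\item the degree in $L_i$ of each vertex of~$X_i$;
\item the pairs of ends of the non-trivial components of~$L_i$.
\end{itemize}
The number of types is bounded, so a long chain has two indices $i<j$ of the same type.
Take the non-trivial components of~$L_j$, and extend each end lying in~$X_j$ along one of $P_1,\ldots,P_r$ back to~$X_i$.
The resulting paths are disjoint and lie in~$A_i$.
They have the same pairs of ends as the non-trivial components of~$L_i$, and they avoid the isolated vertices of~$L_i$.
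Substituting them for these components gives a linkage equivalent to~$L$ that misses~$u_i$.
This contradicts the assumption that $L$ is vital.
\end{clproof}

Take a rooted tree-decomposition of~$G$ of width at most~$b$.
For a node~$x$, let $A_x$ be the union of the bags at $x$ and its descendants, let $B_x$ be the union of $V(G)\setminus A_x$ and the bag at~$x$, and let $h(x)=\pw(G[A_x])$.
If $x$ is a leaf, then $h(x)\le b$.
Otherwise, some child~$y$ satisfies $h(x)-b-1\le h(y)\le h(x)$.
Hence, if $\pw(G)$ is sufficiently large, then a descending path contains as many nodes $x_1,x_2,\ldots$ as we wish with $h(x_i)\ge3b+3$ and $h(x_i)>h(x_{i+1})+b+1$.
Let $M_i=G[A_{x_i}\cap B_{x_{i+1}}]$.
Deleting the bag at $x_{i+1}$ from $G[A_{x_i}]$ shows that
\[
h(x_i)\le b+1+\max\{\pw(M_i),h(x_{i+1})\}.
\]
Therefore $\pw(M_i)\ge2b+2$.
So the separations $(A_{x_i},B_{x_i})$ form a thick chain, and Claim~\ref{claim:chain} bounds its length.
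\end{proof}

\subsection{Proof of Proposition~\ref{prop:essential}}

\begin{proof}[Proof of Proposition~\ref{prop:essential}]
Let $b'$ be as in Lemma~\ref{lem:pathwidth}, let $h=2b'+2$, and let $F$ be the complete binary tree of height $3h$.
We set $s=2\abs{V(F)}-1$, and we may assume that $S\ne\emptyset$.

Suppose first that $F$ is not an $S$-rooted minor of~$G$.
By Theorem~\ref{thm:rooted}, $(G,S)$ has a path-decomposition $W_1,\ldots,W_m$ with bags of size at most~$s$.
Let $i$ be the least index such that $W_1\cup\cdots\cup W_i$ contains more than half of~$S$.
No component of $G-W_i$ meets both an earlier and a later bag, so $Y=W_i$ is as required.

Now suppose that $F$ is an $S$-rooted minor; we derive a contradiction.
As $F$ is subcubic, $G$ contains a subdivision~$T$ of~$F$ whose leaves are in~$S$.
We root $T$ as $F$ is rooted, and call the vertices corresponding to those of~$F$ \emph{nodes}.
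Replace $L$ by an equivalent linkage that minimizes $\abs{E(L)\setminus E(T)}$.
It still contains all leaves of~$T$.

For each vertex of $V(T)\setminus V(L)$, choose an edge of~$T$ to one of its children.
Let $\Phi$ be the spanning subgraph of~$T$ formed by the chosen edges and $E(L)\cap E(T)$.
Following chosen edges downwards always leads to the top vertex of a component of $L\cap T$.
Hence each component of~$\Phi$ consists of exactly one component of $L\cap T$, which is a path, and possibly an upward path from its top vertex.
In particular, no component of~$\Phi$ contains three vertices that are pairwise incomparable in~$T$.

Let $G'$, $T'$, and $L'$ be obtained from $L\cup T$, $T$, and~$L$ by contracting the edges of~$\Phi$.
Then $L'$ is a spanning linkage of~$G'$ with edge set $E(L)\setminus E(T)$.
We claim that it is vital.
Let $L''$ be an equivalent linkage in~$G'$.
Since the contracted sets are connected, $L''$ lifts to a linkage in~$G$ that is equivalent to~$L$ and whose edges outside~$T$ are those of $E(L'')\cap E(L')$.
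The choice of~$L$ gives $E(L')\subseteq E(L'')$.
As $L'$ is spanning and the two linkages have the same order, $L''=L'$.
Thus $\pw(T')\le\pw(G')\le b'$ by Lemma~\ref{lem:pathwidth}.

On the other hand, we show by induction on~$j$ that if $v$ is a node of height at least $3j$, then the subtree of~$T'$ rooted at the image of~$v$ contains a rooted subdivision of the complete binary tree of height~$j$.
This is clear for $j=0$.
For $j\ge1$, each of the two branches below~$v$ contains four pairwise incomparable nodes three levels below~$v$.
So each branch contains such a node outside the component of~$\Phi$ containing~$v$.
The images of these two nodes are incomparable descendants of the image of~$v$, and we apply the induction hypothesis to both.
Taking $j=h$ gives $\pw(T')\ge h/2>b'$, a contradiction.
\end{proof}

\section{Two rerouting lemmas}\label{sec:rerouting}

From now until the end of Section~\ref{sec:reduction}, we fix~$p$, take $s$ from Proposition~\ref{prop:essential}, and set
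\[
t=4s+1.
\]
The first lemma allows us to give up a piece of a linkage when many pieces are well connected to each other.
The connecting paths may intersect the linkage arbitrarily.

\begin{lemma}\label{lem:drop}
Let $U$ be a subgraph of~$G$, and let $I_1,\ldots,I_{2t}$ be disjoint paths in~$G$ such that $U$ contains $t$ disjoint $(I_i,I_j)$-paths for all distinct $i,j\in[2t]$.
If $U\cup I_1\cup\cdots\cup I_{2t}$ contains a linkage~$L$ of order at most~$p$, then for some~$i$, the graph $U\cup\bigcup_{j\ne i}I_j$ contains a linkage equivalent to~$L$.
\end{lemma}
\begin{proof}
Add new vertices $a_1,\ldots,a_{2t}$ to~$U$, with $a_i$ adjacent to all of $V(I_i)\cap V(U)$.
A set of fewer than $t$ vertices misses some $a_i$ with $i\le t$, some $a_j$ with $j>t$, and one of the $t$ paths between $I_i$ and~$I_j$.
By Menger's theorem, after renumbering $I_{t+1},\ldots,I_{2t}$, there are disjoint paths $Q_1,\ldots,Q_t$ in~$U$ such that $Q_i$ joins a vertex $r_i$ of~$I_i$ to $I_{t+i}$.

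For $i\in[t]$, choose subpaths $I_i'$ of $I_i$ containing~$r_i$, of minimum total length, such that
\[
G'=U\cup I_1'\cup\cdots\cup I_t'\cup I_{t+1}\cup\cdots\cup I_{2t}
\]
contains a linkage~$L'$ equivalent to~$L$.
If some $I_i'$ consists of $r_i$ alone, then it is contained in~$U$ and we are done.
Otherwise, each $I_i'$ has an end $v_i\ne r_i$.
By minimality, $v_i$ is essential for~$L'$ in~$G'$.

Let $Y$ be given by Proposition~\ref{prop:essential} for $G'$ and $\{v_1,\ldots,v_t\}$.
Each vertex lies in at most two of the connected graphs $I_i'\cup Q_i\cup I_{t+i}$, so at least $t-2s>t/2$ of these graphs avoid~$Y$.
Any two of them are joined by $t>s$ disjoint paths in~$U$.
Hence they all lie in one component of $G'-Y$, contrary to the choice of~$Y$.
\end{proof}

A linkage is \emph{shortest} if no equivalent linkage has fewer edges.
The second lemma says that a shortest linkage cannot keep returning to the same regions.

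\begin{lemma}\label{lem:shortest}
Let $\eta,\omega>0$ and $0<\gamma\le1$ satisfy $\gamma\omega\ge2t\eta$.
Let $G$ be a $\delta$-weighted graph in which every ball of radius $(t^2+2)\delta$ has weight less than~$\eta$, and let $L$ be a shortest linkage of order at most~$p$ in~$G$.
Let $\mathcal I$ be a family of disjoint subpaths of~$L$, each of weight at least $\gamma\omega$, whose union has weight at most~$\omega$.
Then $\abs{\mathcal I}<t(2/\gamma)^t$.
\end{lemma}
\begin{proof}
Suppose not.
We choose regions $R_1,\ldots,R_t$ at pairwise distance greater than $(t^2+1)\delta$ such that, for each~$j$, at least $(\gamma/2)^j\abs{\mathcal I}$ paths of~$\mathcal I$ meet all of $R_1,\ldots,R_j$.
Assume that $R_1,\ldots,R_j$ have been chosen, where $0\le j<t$, and let $\mathcal I_j$ be the family of paths meeting all of them.
The regions within distance $(t^2+1)\delta$ of a chosen region have total weight at most $j\eta\le\gamma\omega/2$.
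So each path of~$\mathcal I_j$ meets other regions of total weight at least $\gamma\omega/2$.
By averaging, one of these regions meets at least a $\gamma/2$ fraction of~$\mathcal I_j$, and we take it as $R_{j+1}$.

In the end, there are paths $I_1,\ldots,I_t\in\mathcal I$ that meet every~$R_j$.
Let $T_j$ be a connected subgraph of $G[R_j]$ with at most $t\delta$ edges that meets all of $I_1,\ldots,I_t$, and let $G'=L\cup T_1\cup\cdots\cup T_t$.
Each $I_i$ has a subpath~$J_i$ that joins two different graphs~$T_j$ and has no internal vertex in any of them.
Its length exceeds $(t^2+1)\delta$.
Let $v_i$ be an internal vertex of~$J_i$.

The internal vertices of~$J_i$ have degree~$2$ in~$G'$ and are not terminals.
Thus a linkage in~$G'$ that is equivalent to~$L$ and avoids~$v_i$ uses no edge of~$J_i$.
It has at most $\abs{E(L)}+t^2\delta-\abs{E(J_i)}<\abs{E(L)}$ edges, which is impossible.
So $v_1,\ldots,v_t$ are essential for~$L$ in~$G'$.
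However, every set~$Y$ of at most~$s$ vertices misses some~$T_j$ and more than half of the paths~$I_i$, and these lie in one component of $G'-Y$.
This contradicts Proposition~\ref{prop:essential}.
\end{proof}

\section{Cheap separations and light paths}\label{sec:light}

In this section, we construct the paths required by Lemma~\ref{lem:drop}.
Fix a real number $\eta$ with $0<\eta\le2^{-t}$, and let
\[
q=\lceil3\eta^{-1}\log\eta^{-1}\rceil.
\]

\begin{lemma}\label{lem:grow}
Let $G$ be a $\delta$-weighted graph and $Z\subseteq V(G)$.
For some $i\in[q]$, the regions cut by $Z'=N_G^{i\delta}[Z]$ have total weight at most $\eta w(Z')+\eta^3$.
\end{lemma}
\begin{proof}
Let $m_i=w(N_G^{i\delta}[Z])+\eta^2$.
A region that meets $N_G^{(i-1)\delta}[Z]$ is contained in $N_G^{i\delta}[Z]$, so the regions cut by the latter set have total weight at most $m_i-m_{i-1}$.
If the lemma fails, then $m_i>(1+\eta)m_{i-1}$ for all $i\in[q]$.
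This gives $m_q>\eta^22^{\eta q}\ge\eta^{-1}$, whereas $m_q\le1+\eta^2$.
\end{proof}

The \emph{balance} of a separation $(A,B)$ of a $\delta$-weighted graph is $\mu=\min\{w(A),w(B)\}$.
The separation is \emph{cheap} if $\mu\ge\eta$ and $A\cap B$ is covered by at most $3q\mu$ balls of radius $4q\delta$.

\begin{proposition}\label{prop:light}
Let $G$ be a connected $\delta$-weighted graph with no cheap separation.
\begin{enumerate}[label=(\arabic*)]
\item Every ball of radius $4q\delta$ has weight less than~$\eta$.
\item If $X,Y\subseteq V(G)$ both have weight at least~$\eta$, then there are $t$ disjoint $(X,Y)$-paths whose union has weight at most $4t\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If such a ball~$Z$ has weight at least~$\eta$, then $(Z,V(G))$ is cheap.

\medskip
(2) We work in rounds.
We maintain a set $W\subseteq V(G)$, a partition of~$W$ into \emph{cells}, and a set of \emph{discarded} regions, all of which meet~$W$.
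They satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item Each cell induces a connected subgraph and lies in a ball of radius $4q\delta$.
\item Each undiscarded region that meets~$W$ is contained in~$W$ and meets at most two cells.
\end{enumerate}
Let $Q$ be obtained from~$G$ by contracting each cell and each component of $G-W$.
We use $X$ and $Y$ also for their images in~$Q$.
The \emph{cost} $c(x)$ of a cell~$x$ is the total weight of the undiscarded regions meeting it, and components of $G-W$ have cost~$0$.
By (ii), the costs sum to at most~$2$.
We also maintain an integer~$j$ with the following property.
\begin{enumerate}[label=(\roman*),start=3]
\item $Q$ has $j$ disjoint $(X,Y)$-paths that consist of cells and have total cost at most $3j\eta$.
\end{enumerate}
Initially, $W=\emptyset$ and $j=0$.
Cells and their costs will never change once they are created.
Suppose that $j<t$, and call the paths in (iii) \emph{old}.

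\begin{claim}\label{claim:augment}
$Q$ has $j+1$ disjoint $(X,Y)$-paths of total cost at most $(3j+1)\eta$.
\end{claim}
\begin{clproof}
Form a network with an arc $x^-x^+$ for each $x\in V(Q)$, arcs $x^+y^-$ and $y^+x^-$ for each edge $xy$, an arc from a source to $x^-$ for each $x\in X$, and an arc from $y^+$ to a sink for each $y\in Y$.
The arcs $x^-x^+$ with $x$ on an old path have capacity~$1$, and all other arcs have infinite capacity.
The old paths give a flow of value~$j$.
In its residual network, give length $c(x)$ to $x^-x^+$ when $x$ is not on an old path, and length~$0$ to all other arcs.
Let $f$ be the distance from the source.
If the sink is at distance at most~$\eta$, then augmenting by one unit along a shortest path proves the claim.
So suppose otherwise.

For $\theta\in[0,\eta]$, let
\[
A_\theta=\{x:f(x^-)\le\theta\}\qquad\text{and}\qquad B_\theta=\{x:f(x^+)>\theta\}.
\]
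We have $f(x^-)\le f(x^+)$ for every~$x$, and $f(y^-)\le f(x^+)$ for every edge $xy$.
Thus $(A_\theta,B_\theta)$ is a separation of~$Q$, and $X\subseteq A_\theta$ and $Y\subseteq B_\theta$.
No arc carrying flow enters the set $\{f\le\theta\}$, so at most $j$ vertices of $A_\theta\cap B_\theta$ lie on old paths.
Let $n(\theta)$ be the number of its other vertices.
These are the vertices~$x$ off the old paths with $f(x^-)\le\theta<f(x^-)+c(x)$.
In particular, every vertex of $A_\theta\cap B_\theta$ is a cell.

Let $\mu(\theta)\ge\eta$ be the balance of the corresponding separation of~$G$, and let $F(\theta)=\int_0^\theta n(\tau)\,d\tau$.
Then $F(\eta)\le2$, the cost of $A_\theta$ is at least $F(\theta)$, and the cost of $B_\theta$ is at least $F(\eta)-F(\theta)$.
By (ii),
\[
m(\theta):=\eta+\min\{F(\theta),F(\eta)-F(\theta)\}\le3\mu(\theta).
\]
Since
\[
\int_0^\eta\frac{n(\theta)}{m(\theta)}\,d\theta=2\ln\frac{\eta+F(\eta)/2}{\eta}\le2\ln(1+\eta^{-1})\le2\log\eta^{-1},
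\]
some $\theta$ satisfies $n(\theta)\le6\mu(\theta)\eta^{-1}\log\eta^{-1}$.
Moreover, $j<t\le\log\eta^{-1}\le\mu(\theta)\eta^{-1}\log\eta^{-1}$.
Hence $A_\theta\cap B_\theta$ consists of at most $3q\mu(\theta)$ cells.
By (i), the separation is cheap, a contradiction.
\end{clproof}

Take the paths given by Claim~\ref{claim:augment}.
For each component~$C$ of $G-W$ on one of them, choose a vertex of~$C$ adjacent to the preceding cell, or in~$X$ if $C$ comes first.
Similarly, choose a vertex of~$C$ adjacent to the following cell, or in~$Y$ if $C$ comes last.
Join the two vertices by a shortest path~$P_C$ of~$C$.
Apply Lemma~\ref{lem:grow} in $G-W$ to the union~$Z$ of the sets $V(P_C)$, and let $Z'$ be the resulting set.
Let $\sigma$ be the weight of~$Z'$ in $G-W$.
We add $Z'$ to~$W$, and discard the regions of the former graph $G-W$ that $Z'$ cuts.

To divide $Z'$ into cells, cut each $P_C$ into consecutive subpaths with $3q\delta$ vertices, except that the last may have fewer.
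Grow a breadth-first search forest of $G[Z']$ from~$Z$.
Each subpath, together with the trees rooted on it, forms a new cell, and (i) holds.
A region contained in~$Z'$ lies in one component~$C$, and the roots of any two of its vertices are at distance at most $2q\delta+\delta\le3q\delta$ in~$C$.
As $P_C$ is a shortest path, these roots lie on the same subpath or on consecutive subpaths.
So (ii) holds.

If $\sigma\le\eta$, then the new cells have total cost at most $2\eta$.
We replace each component~$C$ on our $j+1$ paths by the cells along~$P_C$ and increase~$j$, which preserves (iii).
If $\sigma>\eta$, then we keep $j$ and the old paths.

The values of~$\sigma$ over all rounds sum to at most~$1$.
So we reach $j=t$ after at most $t+\eta^{-1}\le2\eta^{-1}$ rounds, and the discarded regions have total weight at most $\eta+2\eta^2\le2\eta$.
By (i) and (iii), $G$ has $t$ disjoint $(X,Y)$-paths whose union has weight at most $3t\eta+2\eta\le4t\eta$.
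\end{proof}

\section{Reduction, decomposition, and the final rerouting}\label{sec:reduction}

Theorems~\ref{thm:main} and~\ref{thm:linkages} follow from a weighted statement, in which the hidden constants depend only on~$p$.

\begin{theorem}\label{thm:main2}
Let $G$ be a $\delta$-weighted graph and let $k\ge2$.
There is a set $D\subseteq V(G)$, covered by $O(k\log^3k)$ balls of radius $O(\delta k\log^2k)$, such that every linkage of order at most~$p$ in $G-D$ is equivalent to a linkage of weight at most $1/k$ in~$G$.
\end{theorem}

We first carry out the reductions.
The algorithm is described in Subsection~\ref{subsec:mainproof}.

\begin{proof}[Proof of Theorem~\ref{thm:linkages}]
We use multiplicative weights; see~\cite{AHK}.
Let $n=\abs{V(G)}$, and take the $n$ balls of radius~$d$ as regions, with $\delta=2d$.
Give each of them weight~$1$, and repeat the following step $m=\lceil2k\log(2n)\rceil$ times.
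Apply Theorem~\ref{thm:main2} to the normalized weights, with $4k$ in place of~$k$.
If $D$ meets every member of~$\mathcal L$, then we are done.
Otherwise, some member of~$\mathcal L$ meets at most a $1/(4k)$ fraction of the total weight.
We select it and double the weight of every region that it meets.

After $m$ steps, the total weight is at most $n(1+1/(4k))^m\le n2^{m/(2k)}\le2^{m/k}$.
So each ball of radius~$d$ meets at most $m/k$ of the $m$ selected linkages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The \emph{frame} of a subdivision of~$H$ is obtained by deleting all edges incident with its branch vertices.
It is a linkage of order at most $\abs{V(H)}+\abs{E(H)}$ on the same vertex set.
Adding the deleted edges to any equivalent linkage gives another subdivision of~$H$ with the same branch vertices.
So the frames form a family closed under equivalence, and Theorem~\ref{thm:linkages} applies.

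For minors, recall that there is a finite set~$\mathcal H$ of graphs such that a graph has an $H$-minor if and only if it contains a subdivision of a member of~$\mathcal H$.
We apply Theorem~\ref{thm:linkages} to the frames of all such subdivisions.
\end{proof}

\subsection{Removing cheap separations}

We keep $\eta$ and $q$ as in Section~\ref{sec:light}.

\begin{lemma}\label{lem:decompose}
Every $\delta$-weighted graph~$G$ has a vertex set~$D$ such that
\begin{enumerate}[label=(\arabic*)]
\item $D$ is covered by at most $12q\log\eta^{-1}$ balls of radius $5q\delta$,
\item the regions cut by~$D$ have total weight at most $2\eta$, and
\item no component of $G-D$ has a cheap separation.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $D=\emptyset$.
While a component~$C$ of $G-D$ has a cheap separation $(A,B)$, apply Lemma~\ref{lem:grow} in~$C$ to $A\cap B$, and add the resulting set~$Z'$ to~$D$.

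Let $g(x)=x\log(1+x/\eta)$, which is superadditive on the non-negative reals.
Our potential is the sum of $g(x_C)$ over the components~$C$ of $G-D$, where $x_C$ is the total weight of the regions contained in~$C$.
Initially, it is at most $g(1)\le2\log\eta^{-1}$.

Consider a step in which $(A,B)$ has balance~$\mu$.
Let $\sigma$ be the weight of~$Z'$ in~$C$, and let $\alpha$ and $\beta$ be the total weights of the regions contained in $A\setminus Z'$ and in $B\setminus Z'$.
We may assume that $\alpha\le\beta$.
Then $x_C=\alpha+\beta+\sigma$ and $\alpha+\sigma\ge\mu\ge\eta$.
Thus $x_C\ge\eta$ and $x_C-\alpha\ge\max\{\alpha,\eta\}\ge(\alpha+\eta)/2$.
The potential decreases by at least
\[
g(x_C)-g(\alpha)-g(\beta)\ge\sigma\log\Bigl(1+\frac{x_C}{\eta}\Bigr)+\alpha\log\frac{\eta+x_C}{\eta+\alpha}\ge\sigma+\alpha\log\frac32\ge\frac\mu2.
\]
So the balances sum to at most $4\log\eta^{-1}$, which gives (1).
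It also follows that the process stops after at most $4\eta^{-1}\log\eta^{-1}\le\eta^{-2}$ steps, which gives (3).

A region cut by the final set~$D$ is cut by the first set~$Z'$ that meets it.
The values of~$\sigma$ sum to at most~$1$, so these regions have total weight at most $\eta+\eta^3\eta^{-2}=2\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}\label{subsec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let
\[
\gamma=\frac1{12pt},\qquad n_0=2pt+t(2/\gamma)^t,\qquad\eta=\frac1{40tn_0^2\,k\log k}.
\]
Then $\eta\le2^{-t}$ and $4q\ge t^2+2$.
Let $D$ be given by Lemma~\ref{lem:decompose}.
Since $q=O(k\log^2k)$, it is covered by balls of the required number and radius.
Until the last step, we work in $G^*=G-D$ and measure weights in~$G^*$.
Proposition~\ref{prop:light} applies to each component of~$G^*$.

Let $L$ be a linkage of order at most~$p$ in~$G^*$.
We may assume that it is shortest in~$G^*$.
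We maintain a subgraph~$U$ of~$G^*$ and a family~$\mathcal I$ of at most $2pt$ disjoint subpaths of~$L$ such that $U\cup\bigcup\mathcal I$ contains a linkage equivalent to~$L$.
Initially, $U$ is empty and $\mathcal I$ consists of the paths of~$L$.

\begin{claim}\label{claim:halve}
If $\omega=w(\bigcup\mathcal I)>1/(2k)$, then we can update $U$ and~$\mathcal I$ so that $w(\bigcup\mathcal I)\le\omega/2$, while $w(U)$ increases by at most $5tn_0^2\eta$.
\end{claim}
\begin{clproof}
We have $\gamma\omega\ge2t\eta$, and every vertex has weight less than~$\eta$.
So each path of~$\mathcal I$ of weight at least $\gamma\omega$ can be divided into disjoint subpaths of weight between $\gamma\omega$ and $3\gamma\omega$.
Indeed, we repeatedly cut off a shortest initial subpath of weight at least $\gamma\omega$, and join the final remainder to the last subpath.
These subpaths and the undivided paths of~$\mathcal I$ are called \emph{pieces}.
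By Lemma~\ref{lem:shortest} and Proposition~\ref{prop:light}(1), there are at most $n_0$ pieces.

Move into~$U$ the edges at which paths were divided, and all pieces of weight less than~$\eta$.
For every two remaining pieces in the same component of~$G^*$, add to~$U$ the $t$ paths given by Proposition~\ref{prop:light}(2).
In total, $w(U)$ increases by at most $3n_0\eta+4tn_0^2\eta\le5tn_0^2\eta$.

As long as some component of~$G^*$ contains $2t$ remaining pieces, Lemma~\ref{lem:drop} allows us to remove one of them; when applying the lemma, we regard all other pieces as part of~$U$.
As $L$ meets at most $p$ components, at most $2pt$ pieces survive.
They form the new family~$\mathcal I$, and their union has weight at most $2pt\cdot3\gamma\omega=\omega/2$.
\end{clproof}

After at most $\lceil\log(2k)\rceil\le3\log k$ applications of Claim~\ref{claim:halve}, we have $w(\bigcup\mathcal I)\le1/(2k)$.
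Take a linkage in $U\cup\bigcup\mathcal I$ equivalent to~$L$.
Counting also the regions cut by~$D$, its weight in~$G$ is at most
\[
\frac1{2k}+15tn_0^2\eta\log k+2\eta\le\frac1k.\qedhere
\]
\end{proof}

It remains to justify the running time in Theorem~\ref{thm:main}.
We use two known algorithms.

\begin{theorem}[Robertson and Seymour~\cite{GM13}; Grohe, Kawarabayashi, Marx, and Wollan~\cite{GKMW}]\label{thm:algorithms}
For fixed $p$ and~$H$, one can find in polynomial time a linkage with at most $p$ prescribed pairs of ends, if one exists, and a subdivision of~$H$, if one exists.
\end{theorem}

The proof of Theorem~\ref{thm:linkages} has $O(k\log n)$ steps, and its weights have polynomial size.
In each step, we need either a light frame or a suitable set~$D$ meeting all frames.
We do not compute $D$ or a shortest linkage in advance.
Instead, we start with $D=\emptyset$ and look for a frame~$L$ in $G-D$.
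If there is none, we return the balls covering~$D$.
Otherwise, we run the procedure of Claim~\ref{claim:halve}, with the following two kinds of restarts.

\medskip\noindent\textbf{Cheap separations.}
The conclusion of Proposition~\ref{prop:light}(1) can be checked directly.
The proof of Proposition~\ref{prop:light}(2) has polynomially many rounds, each consisting of shortest path computations and, if the augmentation fails, an inspection of $O(n)$ separations.
So we obtain either the desired conclusion or a cheap separation with its covering balls.
In the latter case, we enlarge~$D$ as in Lemma~\ref{lem:decompose} and restart.
This happens at most $\eta^{-2}$ times, and conclusions (1) and (2) of that lemma hold throughout.

\medskip\noindent\textbf{Shorter linkages.}
If there are more than $n_0$ pieces, then the proof of Lemma~\ref{lem:shortest} produces a graph~$G'$ and vertices $v_1,\ldots,v_t$ that are not all essential.
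Applying Theorem~\ref{thm:algorithms} to the graphs $G'-v_i$ gives an equivalent linkage with fewer edges, and we restart from it.
This happens at most $n$ times for each~$D$.

\medskip
Finally, a piece that can be removed by Lemma~\ref{lem:drop} is found by testing each candidate with Theorem~\ref{thm:algorithms}.
Hence the whole procedure takes time polynomial in $n$ and~$k$.

\subsection{Corollary on minor-closed classes}

\begin{corollary}\label{cor:class}
Fix a non-empty proper minor-closed class~$\mathcal C$.
Given a graph~$G$ and integers $k\ge2$ and $d\ge1$, one can find in time polynomial in $\abs{V(G)}$ and~$k$ either
\begin{itemize}
\item $O(k\log^3k)$ balls of radius $O(dk\log^2k)$ whose deletion leaves a graph in~$\mathcal C$, or
\item a fractional $d$-packing of value~$k$ of subgraphs outside~$\mathcal C$.
\end{itemize}
In the second case, no deletion of $k-1$ balls of radius~$d$ leaves a graph in~$\mathcal C$.
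\end{corollary}
\begin{proof}
The class has finitely many excluded minors~\cite{GM20}.
So there is a finite set~$\mathcal H$ such that a graph lies outside~$\mathcal C$ exactly when it contains a subdivision of a member of~$\mathcal H$.
The proof of Theorem~\ref{thm:main} applies to this set.
For the last assertion, $k-1$ balls of radius~$d$ meet at most a $(k-1)/k$ fraction of the packing.
\end{proof}

\section{A lower bound on the radius}\label{sec:lower}

We first treat single paths.
The construction has $\ell$ levels, and the shortcuts offered by each level are made expensive by the next.

\begin{proposition}\label{prop:lower}
For all positive integers $\ell$, $N$, and~$d$, there are a graph~$G$ and sets $X,Y\subseteq V(G)$ such that $G$ has no fractional $d$-packing of $(X,Y)$-paths of value $4\ell+5$, and no $N$ balls of radius $\ell d$ meet all $(X,Y)$-paths.
\end{proposition}
\begin{proof}
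A \emph{block of level~$0$}, also called a \emph{layer}, consists of $2N+1$ vertices, which are its \emph{top vertices}.
For $i\in[\ell]$, the \emph{block of level~$i$} consists of a sequence of at least two disjoint copies of the block of level $i-1$, called its \emph{children}, and a set~$C$ of new top vertices.
Each top vertex of each child is joined to some vertices of~$C$ by paths of length~$d$, called \emph{spokes}.
We require the following.
\begin{enumerate}[label=(\alph*)]
\item The bipartite multigraph on the children and~$C$ whose edges are the new spokes has no cycle of length at most $2\ell$.
\item For each $S\subseteq C$ with $\abs S\le\abs C/2$, at most a $1/(2\ell)$ fraction of the children have a top vertex all of whose new spokes end in~$S$.
\end{enumerate}
To see that this is possible, let each child have $a$ top vertices, and choose $r$ with $a2^{-r}\le1/(8\ell)$.
Take $\abs C=n$ and $m=64\ell^2n$ children, and give each top vertex of each child $r$ spokes with independent uniformly random ends in~$C$.
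For a fixed~$S$, each child is counted in (b) independently with probability at most $1/(8\ell)$.
By Hoeffding's inequality, more than $m/(4\ell)$ children are counted with probability at most $e^{-2n}$, and there are at most $2^n$ sets~$S$.
The expected number of cycles of length $2j$ is at most $m^j(ar)^{2j}n^{-j}$, which does not depend on~$n$.
So for large~$n$, some outcome satisfies (a) and (b) after deleting at most half of the children.

Take the block of level~$\ell$, and join a new vertex~$z$ to each of its top vertices by a spoke.
The orders on the children induce a linear order on the layers.
Join every two vertices in consecutive layers by a path of length $2\ell d+1$, called a \emph{track}.
Let $G$ be the resulting graph, and let $X$ and $Y$ be the first and last layers.

\medskip\noindent\textbf{Covering.}
Two vertices of the same layer are at distance greater than $2\ell d$.
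Indeed, a path of length at most $2\ell d$ between them consists of at most $2\ell$ spokes, and so avoids~$z$.
If $i$ is the highest level it reaches, then it stays in one block of level~$i$, and starts and ends in the same child.
Its spokes of level~$i$ then form a closed trail, contrary to (a).

Given $N$ balls of radius $\ell d$, mark the vertices of the layers that lie in these balls, and the ends of each track whose interior contains one of the centers.
At most $2N$ vertices of each layer are marked.
Choosing an unmarked vertex in each layer and joining these vertices by tracks gives an $(X,Y)$-path that avoids the balls.

\medskip\noindent\textbf{Packing.}
Give weight~$1$ to the ball of radius~$d$ around~$z$.
For each $i\in[\ell]$, distribute weight~$1$ uniformly over the balls of radius~$d$ around the top vertices of all blocks of level~$i$.
The total weight is $\ell+1$.
It suffices to show that every $(X,Y)$-path~$P$ meets balls of total weight at least $1/4$, since the members of a packing of value $4\ell+5$ would meet less on average.

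We may assume that $P$ avoids the ball around~$z$.
Call a block \emph{clean} if $P$ avoids its top vertices and those of all blocks containing it.
The block of level~$\ell$ is clean.
No layer is clean, because a layer together with $z$ and the top vertices of the blocks containing it separates $X$ from~$Y$.
Call a block of positive level \emph{expensive} if $P$ meets the balls around more than half of its top vertices.

Descend from the block of level~$\ell$ to a layer by choosing uniformly random children.
By (b), if the current block is clean and not expensive, then the next block fails to be clean with probability at most $1/(2\ell)$.
So we pass through an expensive block with probability at least $1/2$.
The weight met by~$P$ is the expected sum, over the visited blocks of positive level, of the fraction of their top vertices whose balls meet~$P$.
It is therefore at least $1/4$.
\end{proof}

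\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H$ be obtained from disjoint copies of $K_{1,4}$ and $K_{2,4}$ by joining the center of the former to a vertex of degree~$2$ of the latter.
Let $G_0$ be the graph constructed in Proposition~\ref{prop:lower} for $\ell$, $N$, and a parameter~$d_0$, and call the ends of its spokes and tracks \emph{nodes}.
Its maximum degree~$\Delta$ does not depend on~$d_0$, so we may take $d_0=2\Delta$ and $d=2d_0$.

Replace each node by a path on $\Delta+1$ vertices, attaching its edges to distinct vertices of this path.
The resulting graph is subcubic, and each of these paths has a vertex with no attached edge.
For each node in~$X$, join such a vertex to the center of a new $K_{1,4}$.
For each node in~$Y$, join such a vertex to a vertex of degree~$2$ of a new $K_{2,4}$.
Let $G$ be the resulting graph.
Contracting each of these paths, together with any graph attached to it in this way, recovers~$G_0$.

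In a subdivision of~$H$ in~$G$, the vertex of degree~$5$ is the center of an attached star.
The vertices of degree~$4$ lie on a cycle, so they belong to an attached $K_{2,4}$.
Hence the image of the subdivision in~$G_0$ contains an $(X,Y)$-path.
A path of length at most~$d_0$ in~$G_0$ contains at most two nodes.
So, apart from the attached graphs, the preimage of a ball of radius~$d_0$ lies in a ball of radius $d_0+2\Delta=d$.
Thus a fractional $d$-packing of subdivisions of~$H$ in~$G$ gives a fractional $d_0$-packing of $(X,Y)$-paths in~$G_0$ of the same value.

Conversely, every $(X,Y)$-path in~$G_0$ is the image of a subdivision of~$H$, and contraction does not increase distances.
So $N$ balls of radius $\ell d/2=\ell d_0$ meeting all subdivisions of~$H$ would give $N$ such balls in~$G_0$ meeting all $(X,Y)$-paths.
The theorem now follows from Proposition~\ref{prop:lower}.
\end{proof}

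\begin{thebibliography}{99}\small
\bibitem{AGGNT} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. \emph{SIAM J. Comput.} 48, 2019.
\bibitem{AGHK} J.~Ahn, J.~P.~Gollin, T.~Huynh, and O.~Kwon. A coarse Erd\H{o}s-P\'osa theorem. \emph{SODA}, 2025.
\bibitem{even} J.~Ahn, L.~Jaffke, O.~Kwon, P.~T.~de Lima, and H.~Park. An Erd\H{o}s-P\'osa theorem for induced packings of even cycles. arXiv:2610.22967.
\bibitem{ABBD} S.~Albrechtsen, M.~Bonamy, R.~Bourneuf, and J.~Davies. The coarse Erd\H{o}s-P\'osa theorem. arXiv:2609.29414.
\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory Comput.} 8, 2012.
\bibitem{CCEL} M.~Chudnovsky, J.~Codsi, Ajaykrishnan~E~S, and D.~Lokshtanov. Induced minors and coarse tree decompositions. arXiv:2603.11379.
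\bibitem{long} M.~Chudnovsky, V.~Dujmovi\'c, G.~Joret, R.~Kaul, P.~Micek, P.~Morin, and A.~Scott. Far-apart Erd\H{o}s-P\'osa property of long cycles. arXiv:2607.12136.
\bibitem{CRT} M.~Chudnovsky, A.~Reinald, and S.~Thomass\'e. Forbidding anticomplete planar minors: induced Erd\H{o}s-P\'osa property and Maximum Independent Set in QP. arXiv:2607.09646.
\bibitem{CMPRR} J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, A.~Reinald, and P.~Rz\k{a}\.zewski. Induced Erd\H{o}s-P\'osa property for long holes, long thetas, and beyond. arXiv:2607.07697.
\bibitem{Gallai} M.~Distel, U.~Giocanti, J.~Hodor, C.~Legrand-Duchesne, and P.~Micek. A coarse Gallai theorem. arXiv:2601.18439.
\bibitem{DJMM} V.~Dujmovi\'c, G.~Joret, P.~Micek, and P.~Morin. Erd\H{o}s-P\'osa property of cycles that are far apart. Preprint, 2024.
\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.} 17, 1965.
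\bibitem{trees} \emph{Far-apart Erd\H{o}s-P\'osa property of tree minors}. arXiv:2612.41025.
\bibitem{GVY} N.~Garg, V.~V.~Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. \emph{Combinatorica} 45, 2025.
\bibitem{GST} P.~A.~Golovach, G.~Stamoulis, and D.~M.~Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.} 37, 2023.
\bibitem{GKMW} M.~Grohe, K.~Kawarabayashi, D.~Marx, and P.~Wollan. Finding topological subgraphs is fixed-parameter tractable. \emph{STOC}, 2011.
\bibitem{HLMR} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Quickly excluding an apex-forest. arXiv:2404.17306.
\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.
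\bibitem{Liu} C.-H.~Liu. Packing topological minors half-integrally. \emph{J. London Math. Soc.} 106, 2022.
\bibitem{LiuMenger} C.-H.~Liu. Coarse Menger property of quasi-minor excluded graphs and length spaces. arXiv:2605.10068.
\bibitem{NSS} T.~Nguyen, A.~Scott, and P.~Seymour. Asymptotic structure. IV. A counterexample to the weak coarse Menger conjecture. Preprint, 2025.
\bibitem{PPTW} C.~Paul, E.~Protopapas, D.~M.~Thilikos, and S.~Wiederrecht. Obstructions to Erd\H{o}s-P\'osa dualities for minors. \emph{FOCS}, 2024.
\bibitem{GM5} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.
\bibitem{GM13} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.
\bibitem{GM20} N.~Robertson and P.~D.~Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92, 2004.
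\bibitem{GM21} N.~Robertson and P.~D.~Seymour. Graph minors. XXI. Graphs with unique linkages. \emph{J. Combin. Theory Ser. B} 99, 2009.
\end{thebibliography}

\end{document}
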